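\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newcommand{\crn}{\operatorname{cr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Kt}{\widetilde{\mathbb K}_5^3}
\newcommand{\Kf}{\widetilde{\mathbb K}_5^5}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}

\title{Optimal Drawings of the Complete Graph are Convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of $K_n$ is convex when it contains neither of the two non-rectilinear drawings of $K_5$. Arroyo, McQuillan, Richter, and Salazar proved that a drawing containing one of these two exceeds the crossing number by at least 2, 4, or 5 (depending on the $K_5$ and the parity of $n$), provided that no $K_7$ containing this $K_5$ has a second non-convex $K_5$. We remove this hypothesis and show that the bounds are attained for every $n\ge5$.

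We also characterize the optimal drawings of $K_n$: they are the drawings in which no crossing $K_4$ has a corner containing more than half of the remaining edges at its vertex. It follows that every optimal drawing is h-convex, and hence pseudospherical. For even $n$, the rotation systems of optimal drawings are in bijection with the balanced uniform chirotopes of rank 3. The proofs build on OpenAI's recent proof of the Harary--Hill conjecture.
\end{abstract}

\section{Introduction}

We start with a way of measuring angles in a drawing. All drawings are in the sphere and are good: two edges share at most one point, which is a common end or a crossing. The {\em rotation\/} at a vertex $i$ is the counterclockwise cyclic order of the edges $id$, each recorded by its end $d$.

\begin{definition}\label{df:angle}
Let $D$ be a drawing of $K_n$, and let $i,a,b$ be distinct vertices.
\begin{enumerate}
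\item Deleting $a$ and $b$ from the rotation at $i$ leaves two intervals $S$ and $S'$, possibly empty. These are the two {\em angles at $i$ over $ab$}.
\item The {\em excess\/} of $S$ is $\xi(S)=|S|-|S'|=2|S|-(n-3)$, and $S$ is {\em reflex\/} if $\xi(S)>0$.
\item $N(S)$ is the set of $d\in S$ such that $id$ crosses $ab$, and $S$ is {\em crossed\/} if $N(S)\ne\varnothing$.
\end{enumerate}
\end{definition}

Thus the crossed angles are the corners of the crossing $K_4$'s, and an angle is reflex if it exceeds $\pi$ when the edges at its vertex are equally spaced.

Convex drawings were introduced by Arroyo, McQuillan, Richter, and Salazar \cite{amrs}. A {\em side\/} of a 3-cycle is one of the two closed discs that it bounds. A side is {\em convex\/} if it contains every edge whose ends it contains, and $D$ is {\em convex\/} if every 3-cycle has a convex side. The drawing is {\em h-convex\/} if convex sides $\Delta_T$ can be chosen so that $\Delta_{T'}\subseteq\Delta_T$ whenever $T'$ is drawn in $\Delta_T$. Up to homeomorphism there are two non-convex drawings of $K_5$, namely $\Kt$ with three crossings and $\Kf$ with five, and $D$ is convex if and only if it contains neither \cite[Lemma 2.8]{amrs}. Arroyo, Richter, and Sunohara \cite{ars} showed that the h-convex drawings are the pseudospherical ones.

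Theorem 5.1 of \cite{amrs} concerns a drawing $D$ with a non-convex $K_5$, say $J$, such that no $K_7$ containing $J$ has another non-convex $K_5$. It produces a drawing with at least 2 fewer crossings than $D$ if $J$ is $\Kt$, and at least 4 fewer (5 if $n$ is even) if $J$ is $\Kf$. Its authors report computations of Aichholzer showing that, for $n\le12$, the hypothesis on $K_7$'s is unnecessary. They ask whether every optimal drawing is convex \cite[Question 6.6]{amrs}.

In 2026, OpenAI \cite{openai} proved the Harary--Hill conjecture that $\crn(K_n)$ equals
\[
H(n)=\frac14\left\lfloor\frac n2\right\rfloor\left\lfloor\frac{n-1}2\right\rfloor\left\lfloor\frac{n-2}2\right\rfloor\left\lfloor\frac{n-3}2\right\rfloor .
\]
So $D$ is optimal exactly when its {\em deficiency\/} $\delta(D)=\crn(D)-H(n)$ is zero. The lower bound has since been extended to other ways of counting crossings by Balko \cite{balko} and by Schaefer and \v Stefankovi\v c \cite{ss}, and to abstract rotation systems by Salazar \cite{salazar}. These results do not say which drawings attain it.

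Many optimal drawings are known. Wagner \cite{wagner} observed that the Gale duals of neighborly polytopes give geodesic drawings with $H(n)$ crossings; see also Streltsova and Wagner \cite{sw}. Kyn\v cl obtained $2^{\Omega(n^2)}$ pseudospherical ones from oriented matroids (see the account in \cite{salazar}). To our knowledge, it was not known whether all optimal drawings are of this kind, or even convex.

We prove that {\em a drawing of $K_n$ is optimal if and only if it has no crossed reflex angle\/} (Theorem \ref{th:optimal}). Consequently, every optimal drawing is h-convex. We also prove that {\em the conclusion of \cite[Theorem 5.1]{amrs} holds without the hypothesis on $K_7$'s\/} (Theorem \ref{th:main}), and that its constants are exact for every $n\ge5$ (Theorem \ref{th:sharp}). This answers Question 6.6 of \cite{amrs}. It also proves their Conjecture 6.5, by establishing its first alternative: no optimal drawing contains $\Kf$. Unlike the proof in \cite{amrs}, ours does not obtain the better drawing by rerouting edges of $D$.

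Section \ref{sec:angles} shows that a drawing with no crossed reflex angle is h-convex. Section \ref{sec:forms} recalls the method of \cite{openai}, in a slightly more general setting. It yields a quadratic space of dimension $2\delta(D)$.

Section \ref{sec:edge} contains the main new idea. Each way of halving the rotation at a vertex gives an explicit vector in this space. We compute the inner products of these vectors, and a residue of the resulting matrix bounds $\delta(D)$ from below.

Section \ref{sec:optimal} characterizes the optimal drawings. Sections \ref{sec:bad} and \ref{sec:sharp} give the lower bounds and the constructions for drawings with a non-convex $K_5$. The table records the results; each entry is attained for every $n\ge5$ of the given parity.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
drawing $D$ of $K_n$ & $n$ odd & $n$ even\\ \hline
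no crossed reflex angle & $\delta(D)=0$ & $\delta(D)=0$\\ \hline
contains $\Kt$ & $\delta(D)\ge2$ & $\delta(D)\ge2$\\ \hline
contains $\Kf$ & $\delta(D)\ge4$ & $\delta(D)\ge5$\\ \hline
\end{tabular}
\end{center}

Throughout, $n\ge5$ and $V$ is the vertex set of $K_n$. We write $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\setminus\{v\}$.

\section{Angles and convexity}\label{sec:angles}

In this section we relate angles to the sides of 3-cycles. Each angle $S$ at $i$ over $ab$ {\em belongs to\/} a side $\Delta$ of the 3-cycle $iab$: it consists of those $d$ for which the edge $id$ leaves $i$ into $\Delta$. Since $id$ can cross this 3-cycle only on $ab$, we have the following.

\begin{observation}\label{obs:side}
If $S$ belongs to $\Delta$, then $N(S)$ is the set of vertices of $S$ that are not in $\Delta$. The edges $id$ with $d\in N(S)$ all cross $ab$ in the same direction.
\end{observation}

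\begin{lemma}\label{lm:opposite}
Let $S_1$ and $S_2$ be angles of a 3-cycle that belong to opposite sides. Then
\[
|N(S_1)|+|N(S_2)|\ \ge\ \tfrac12\bigl(\xi(S_1)+\xi(S_2)\bigr).
\]
\end{lemma}

\begin{proof}
The right side is $|S_1|+|S_2|-(n-3)$, which is at most $|S_1\cap S_2|$. A vertex of $S_1\cap S_2$ lies outside one of the two sides, so it is in $N(S_1)\cup N(S_2)$.
\end{proof}

A side of a 3-cycle is {\em small\/} if none of the three angles belonging to it is reflex.

\begin{lemma}\label{lm:small}
Suppose $D$ has no crossed reflex angle. Then every 3-cycle $T$ has a small side. For any choice of small sides $\Delta_T$:
\begin{enumerate}
\item if $T+d$ is a crossing $K_4$, then $d$ is not in $\Delta_T$; and
\item at least three of the four faces of each non-crossing $K_4$ are chosen sides.
\end{enumerate}
Moreover, $D$ is h-convex.
\end{lemma}

\begin{proof}
If both sides of $T$ had a reflex angle, then one of these two angles would be crossed, by Lemma \ref{lm:opposite}. So $T$ has a small side.

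For (1), label $T=abc$ so that $ad$ crosses $bc$. Let $S$ and $S'$ be the angles at $b$ over $ac$, with $d\in S$. As $bd$ does not cross $ac$, the angle $S$ belongs to the side containing $d$. The angle at $b$ over $ad$ that contains $c$ is crossed, and so is not reflex. It contains $S'+c$, so $\xi(S')\le-2$. Hence $S$ is reflex, and the side containing $d$ is not small.

For (2), take two faces of the $K_4$ and a vertex on both. Their angles at this vertex are disjoint and avoid the $K_4$, so together they have at most $n-4$ elements. One of them therefore has negative excess. Its complement is reflex, so that face is the chosen side of its 3-cycle.

By \cite[Lemma 4.6]{amrs}, any choice of sides satisfying (1) and (2) witnesses h-convexity.
\end{proof}

We shall pass from odd to even $n$ by deleting vertices. Each crossing survives in $n-4$ of the drawings $D-v$, and $(n-4)H(n)=nH(n-1)$ for even $n$. Therefore
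\begin{equation}\label{eq:even}
(n-4)\,\delta(D)=\sum_{v\in V}\delta(D-v)\qquad\text{for even }n.
\end{equation}

\section{Crossing forms}\label{sec:forms}

The method of this section is due to OpenAI \cite{openai}, and uses signed crossings in the manner of Tutte \cite{tutte}. We need two small changes, both of which appear in a different form in \cite{ss}: the vertex labels are indeterminates, and the information at a few vertices may be arbitrary. In this section and the next, $n=2m+1$, so that $H(n)=\binom m2^2$.

The edge space of $K_n$ is spanned by symbols $[ab]=-[ba]$, with $[aa]=0$. A {\em cycle\/} is an element of the kernel of the boundary map $[ab]\mapsto b-a$. For a bilinear form $I$ on the edge space, we write $I(ab,cd)$ for $I([ab],[cd])$.

\begin{definition}
Let $I$ be a real skew-symmetric form on the edge space. A vertex $v$ is {\em regular\/} if $V-v$ has a linear order such that $I(va,vb)=\frac12$ whenever $a$ precedes $b$. The associated cyclic order is the {\em rotation\/} at $v$. We call $I$ a {\em crossing form\/} if it vanishes on every pair of cycles and all but at most two vertices are regular.

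We let $\crn(I)$ be the number of unordered pairs of disjoint edges on which $I$ is non-zero, and set $\delta(I)=\crn(I)-H(n)$.
\end{definition}

A drawing $D$ defines a form $I_D$ as follows. For disjoint edges, $I_D(ab,cd)$ is $0$ if they do not cross, $1$ if $cd$ crosses $ab$ from right to left, and $-1$ otherwise. For adjacent edges it is $\pm\frac12$ as in the definition, using a linear order obtained by cutting the rotation at their common end. The cycle pairing lemma of \cite[Section 2]{openai} says that $I_D$ vanishes on pairs of cycles. Thus $I_D$ is a crossing form, all of its vertices are regular, and $\delta(I_D)=\delta(D)$.

Take an indeterminate $t_v$ for each $v\in V$. From now on scalars are in the field $\F=\mathbb R(t_v:v\in V)$. For $S\subseteq V$ and $v\in S$, put
\[
f_S(x)=\prod_{u\in S}(x-t_u),\qquad w^S_v=\frac1{f_{S-v}(t_v)},\qquad w_v=w_v^V.
\]
Note that $w_vf_{V\setminus S}(t_v)$ is $w^S_v$ if $v\in S$, and is $0$ otherwise. Lagrange interpolation gives
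\begin{equation}\label{eq:lagrange}
\sum_{v\in S}\frac{w^S_v\,g(t_v)}{x-t_v}=\frac{g(x)}{f_S(x)}\qquad\text{if }\deg g<|S|.
\end{equation}
It also shows that, for any $h:S\to\F$,
\begin{equation}\label{eq:divided}
\sum_{v\in S}w^S_vh(v)=0\iff h(v)=g(t_v)\text{ on $S$ for some $g$ with }\deg g\le|S|-2.
\end{equation}
If $p$ and $q$ are functions on $S$ with sum zero, then $\sum_{a,b}p(a)q(b)[ab]$ is a cycle. In particular,
\begin{equation}\label{eq:cycle}
\sum_{a,b\in S}w^S_aw^S_b\,t_a^{\,j}t_b^{\,l}\,[ab]\quad\text{is a cycle if }j,l\le|S|-2.
\end{equation}
Expanding in monomials, we see that a crossing form satisfies
\begin{equation}\label{eq:test}
\sum_{a,b,c,d\in V}I(ab,cd)\,w_aw_bw_cw_d\,P(t_a,t_b,t_c,t_d)=0
\end{equation}
for every polynomial $P(x,y,x',y')$ of degree at most $n-2$ in each variable.

The next statement is the order detection lemma of \cite[Section 3]{openai}. It is proved there for distinct real $t_b$. Since it says that a certain matrix has full column rank, it also holds over $\F$.

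\begin{lemma}\label{lm:detect}
Let $v$ be a regular vertex, and let $F(y,y')$ have degree at most $m-2$ in each variable. If
\[
\sum_{b,d\in V-v}I(vb,vd)\,w^{V-v}_bw^{V-v}_d\,(t_b-t_d)\,F(t_b,t_d)\,Q(t_b,t_d)=0
\]
for every $Q$ of degree at most $m-1$ in each variable, then $F=0$.
\end{lemma}

Fix a crossing form $I$. Let $W$ be the space of $\F$-valued functions on the ordered pairs $(e,e')$ of disjoint edges with $I(e,e')\ne0$. Its dimension is $2\crn(I)$. Let $I^*$ be the form that agrees with $I$ on disjoint edges and vanishes on all other pairs of edges. Put
\[
R=(x-x')(x-y')(y-x')(y-y').
\]
For $F,G\in W$, define
\[
\langle F,G\rangle=\sum_{a,b,c,d}I^*(ab,cd)\,w_aw_bw_cw_d\,(t_a-t_b)(t_c-t_d)\,R(t_a,t_b,t_c,t_d)\,F(ab,cd)\,G(ab,cd).
\]
This symmetric form is diagonal with non-zero coefficients, so it is non-degenerate.

Let $U$ be the space of polynomials $F(x,y,x',y')$ that are symmetric in $x,y$, symmetric in $x',y'$, and of degree at most $m-2$ in each variable. Then $\dim U=\binom m2^2=H(n)$. Setting $F(ab,cd)=F(t_a,t_b,t_c,t_d)$ maps $U$ to $W$.

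\begin{lemma}\label{lm:space}
The map $U\to W$ is injective, and its image satisfies $U\subseteq U^\perp$. Consequently, $U^\perp/U$ has dimension $2\delta(I)$ and inherits a non-degenerate form. In particular, $\delta(I)\ge0$.
\end{lemma}

\begin{proof}
For $F,G\in U$, the polynomial $(x-y)(x'-y')RFG$ has degree at most $2m-1=n-2$ in each variable, and it vanishes when two variables coincide. So (\ref{eq:test}) gives $\langle F,G\rangle=0$.

Suppose the kernel is non-zero, and let $F\neq0$ be a member of least degree. Let $v$ be regular, and split $V-v$ into sets $A$ and $B$ of size $m$. For $Q$ of degree at most $m-1$ in each variable, apply (\ref{eq:test}) to
\[
P=F\cdot(y-y')(y-x')(y'-x)\,f_A(x)\,f_B(x')\,Q(y,y').
\]
The terms with disjoint edges vanish because $F$ is in the kernel. Of the other terms, the linear factors leave only those with $a=c$, and then $f_Af_B$ leaves only $a=c=v$. What remains is a non-zero multiple of the sum in Lemma \ref{lm:detect} for the polynomial $F(t_v,y,t_v,y')$. So this polynomial is zero.

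There are at least $2m-1$ regular vertices, and $F(x,y,x,y')$ has degree at most $2m-4$ in $x$. Hence $x-x'$ divides $F$. By the symmetries of $F$, so does $R$. But then $F/R$ is a member of the kernel of smaller degree, a contradiction.
\end{proof}

\section{Halving the rotation at a vertex}\label{sec:edge}

In this section we construct vectors of $U^\perp$ and use them to bound the deficiency. Let $I$ be a crossing form and let $i$ be a regular vertex. A {\em half at $i$\/} is an interval $A$ of size $m$ in the rotation at $i$. Its complement $B$ in $V-i$ is also a half, and we call $(A,B)$ a {\em halving at $i$}. It defines the vector
\[
G_{i,A}=\frac{f_A(x)f_A(y)f_B(x')f_B(y')}{R}\ \in W.
\]

\begin{observation}\label{obs:touch}
If $z$ is a cycle on the vertex set $B+i$ and $z'$ is a cycle on $A+i$, then $I^*(z,z')=0$.
\end{observation}

\begin{proof}
Let $z_{ib}$ denote the coefficient of $[ib]$ in $z$. Since $I(z,z')=0$, it suffices to show that $\sum_{b\in B,\,d\in A}z_{ib}z'_{id}I(ib,id)=0$. One of $A$ and $B$ is an interval of the linear order at $i$, so $I(ib,id)$ depends only on $b$ or only on $d$. Finally, $\sum_bz_{ib}=\sum_dz'_{id}=0$.
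\end{proof}

\begin{lemma}\label{lm:perp}
$G_{i,A}\in U^\perp$.
\end{lemma}

\begin{proof}
For $F\in U$,
\[
\langle G_{i,A},F\rangle=\sum_{a,b\in B+i}\ \sum_{c,d\in A+i}I^*(ab,cd)\,w^{B+i}_aw^{B+i}_bw^{A+i}_cw^{A+i}_d\,(t_a-t_b)(t_c-t_d)F(t_a,t_b,t_c,t_d).
\]
The polynomial $(x-y)(x'-y')F$ has degree at most $m-1$ in each variable, and $|A+i|=|B+i|=m+1$. By (\ref{eq:cycle}) and Observation \ref{obs:touch}, each of its monomials contributes $0$.
\end{proof}

Let $\PP$ be the $m$-dimensional space of polynomials of degree at most $m-1$ in one variable. For an edge $e$ disjoint from $A+i$, define a linear functional on $\PP$ by
\[
\phi^e_{i,A}(g)=\sum_{d\in A}I(e,id)\,w^{A+i}_d\,g(t_d).
\]
Reversing $e$ only changes its sign. We write $\ev_d$ for the functional $g\mapsto g(t_d)$. Any $m$ of the $\ev_d$ are linearly independent, so
\begin{equation}\label{eq:nonzero}
\phi^e_{i,A}\ne0\quad\text{if }I(e,id)\neq0\text{ for some }d\in A.
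\end{equation}

The following computation is the heart of the paper.

\begin{lemma}\label{lm:gram}
Let $(A,B)$ and $(A',B')$ be halvings at regular vertices $i$ and $k$, respectively. If $k=i$, then $\langle G_{i,A},G_{k,A'}\rangle=0$. If $k\in B$, then
\[
\langle G_{i,A},G_{k,A'}\rangle=\frac4{t_k-t_i}\sum_{b\in B\cap B'}w^{B+i}_b\,f_{A'}(t_b)\,\phi^{kb}_{i,A}(f_{B'-b}).
\]
\end{lemma}

\begin{proof}
We treat the two cases together. For $a\in B+i$ and $c\in A+i$, put
\[
p_a=w^{B+i}_af_{A'}(t_a),\qquad q_c=w^{A+i}_cf_{B'}(t_c),\qquad C_{ac}=\frac{p_aq_c}{t_a-t_c},
\]
except that $C_{ii}=0$. For any matrix $M$ with rows $B+i$ and columns $A+i$, let
\[
\Theta(M)=\sum_{a,b\in B+i}\ \sum_{c,d\in A+i}I^*(ab,cd)\,M_{ac}M_{bd}.
\]
This does not depend on $M_{ii}$. For distinct $a,b,c,d$, Cauchy's determinant identity reads
\[
C_{ac}C_{bd}-C_{ad}C_{bc}=-\,\frac{p_ap_bq_cq_d\,(t_a-t_b)(t_c-t_d)}{R(t_a,t_b,t_c,t_d)}.
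\]
Multiplying by $I^*(ab,cd)$ and summing gives $\langle G_{i,A},G_{k,A'}\rangle=-2\Theta(C)$.

We next compute row and column sums of $C$. Let $a\in B-k$. If $a\in A'$, then row $a$ is zero. If $a\in B'$, then its sum is $-p_a\sum_{c\in A+i}w^{A+i}_cf_{B'-a}(t_c)$, which is zero by (\ref{eq:divided}). In the same way, every column $c\in A$ has sum zero. If $k\in B$, then (\ref{eq:lagrange}) shows that row $k$ has sum
\[
\rho=p_k\,\frac{f_{B'}(t_k)}{f_{A+i}(t_k)}=\frac{w_kf_{A'}(t_k)f_{B'}(t_k)}{t_k-t_i}=\frac1{t_k-t_i}.
\]
If $k=i$, put $\rho=0$.

Obtain $M$ from $C$ by subtracting $\rho$ from the entry $(k,i)$, and then changing the entry $(i,i)$ so that row $i$ has sum zero. All rows of $M$, and all columns other than $i$, have sum zero. Hence so does column $i$. Thus $M$ is a sum of rank one matrices, each the product of two vectors with sum zero. It follows that $\Theta(M)$ is a sum of terms $I^*(z,z')$ as in Observation \ref{obs:touch}, and so $\Theta(M)=0$.

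If $k=i$, this says that $\Theta(C)=0$. If $k\in B$, it says that
\[
\Theta(C)=2\rho\sum_{b\in B-k}\ \sum_{d\in A}I(kb,id)\,C_{bd}.
\]
Here $C_{bd}=0$ if $b\in A'$, and $C_{bd}=-p_b\,w^{A+i}_df_{B'-b}(t_d)$ if $b\in B'$. The formula follows.
\end{proof}

For an edge $e$, let $\Phi_e$ be the span of all the functionals $\phi^e_{i,A}$, where $i$ is a regular vertex not on $e$ and $A$ is a half at $i$ disjoint from $e$.

\begin{theorem}\label{th:edge}
If $I$ is a crossing form and $e$ is an edge with a regular end, then $\delta(I)\ge2\dim\Phi_e$.
\end{theorem}

\begin{proof}
Let $e=kb$, with $k$ regular. Form a matrix $\Gamma$ with a column for each halving $(A',B')$ at $k$. For each halving $(A,B)$ at a regular vertex $i$ such that $k,b\in B$, give $\Gamma$ two rows. Their entries are
\[
\langle G_{i,A},G_{k,A'}\rangle\qquad\text{and}\qquad\langle G_{i,B},G_{k,A'}\rangle=-\langle G_{i,A},G_{k,B'}\rangle,
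\]
where the equality comes from exchanging the two edges in each term.

By Lemmas \ref{lm:perp} and \ref{lm:gram}, the vectors $G_{k,A'}$ span a totally isotropic subspace of $U^\perp/U$. By Lemma \ref{lm:space}, it has dimension at most $\delta(I)$. As the vectors indexing the rows are in $U^\perp$, the rank of $\Gamma$ is at most $\delta(I)$.

Multiply $\Gamma$ by $t_b-t_k$ and then set $t_k=t_b$. By Lemma \ref{lm:gram}, the entries have at most simple poles there, so this is defined and does not increase the rank. The only source of a pole is the factor $w_b^{B+i}$. Hence the entry $\langle G_{i,A},G_{k,A'}\rangle$ becomes $0$ if $b\in A'$, while for $b\in B'$ it becomes
\[
\frac{4\,w_b^{B+i-k}}{t_b-t_i}\cdot f_{A'}(t_b)\cdot\phi^e_{i,A}(f_{B'-b}).
\]
None of these three factors involves $t_k$. The first is non-zero and depends only on the row; the second is non-zero and depends only on the column. In the rows of the second kind, the roles of $A'$ and $B'$ are exchanged. So the new matrix is block diagonal, with two blocks, and each block has the same rank as the matrix $\bigl(\phi^e_{i,A}(f_{B'-b})\bigr)$.

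It remains to show that the $m$ polynomials $f_{B'-b}$, for the halves $B'$ at $k$ containing $b$, form a basis of $\PP$. There are distinct vertices $v_1,\dots,v_{2m-2}$ such that the sets $B'-b$ are $\{v_j,\dots,v_{j+m-2}\}$ for $j=1,\dots,m$. Evaluating a linear dependence at $t_{v_{m-1}},t_{v_{m-2}},\dots,t_{v_1}$ shows, in turn, that the coefficients for $j=m,m-1,\dots,2$ vanish. Then so does the last one. Each block therefore has rank $\dim\Phi_e$.
\end{proof}

We now return to a drawing $D$ and its form $I_D$. Excesses are even, since $n$ is odd. An angle is reflex exactly when it has at least $m$ elements, and an angle of excess 2 is a half.

Let $S$ be a crossed reflex angle at $i$ over $e$. Put $N=N(S)$ and $Z=(S+i)\setminus N$. By Observation \ref{obs:side}, we may orient $e$ so that $I_D(e,id)=1$ for all $d\in N$. By (\ref{eq:divided}), each half $A\subseteq S$ then satisfies
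\begin{equation}\label{eq:NZ}
\phi^e_{i,A}=\sum_{d\in A\cap N}w^{A+i}_d\,\ev_d=-\sum_{d\in(A+i)\cap Z}w^{A+i}_d\,\ev_d.
\end{equation}

\begin{lemma}\label{lm:NZ}
With this notation:
\begin{enumerate}
\item $\Phi_e\ne0$, and if $N=\{d\}$, then $\ev_d\in\Phi_e$;
\item if $\xi(S)=2$ and $\phi^e_{i,S}$ is a multiple of $\ev_v$ for some $v\in S+i$, then $N=\{v\}$ or $Z=\{v\}$; and
\item if $\xi(S)\ge4$ and $|N|,|Z|\ge2$, then $\dim\Phi_e\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $S$ is in a half contained in $S$. So (1) follows from (\ref{eq:nonzero}) and (\ref{eq:NZ}).

In (2), the non-empty sets $N$ and $Z$ partition a set of size $m+1$, so each has at most $m$ elements. Use the sum in (\ref{eq:NZ}) that involves $v$, and the independence of any $m$ evaluations.

For (3), let $g\in\PP$ be annihilated by $\Phi_e$. Define $h$ on $S+i$ by $h(d)=g(t_d)$ on $N$ and $h=0$ on $Z$. By (\ref{eq:divided}), for each half $A\subseteq S$, the function $h$ agrees on $A+i$ with a polynomial in $\PP$. For consecutive halves, the sets $A+i$ have $m$ common elements. So a single $p\in\PP$ agrees with $h$ on all of $S+i$. Now $f_Z$ divides $p$ and $f_N$ divides $g-p$. Thus the possible $g$ lie in a space of dimension at most
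\[
\max(m-|Z|,0)+\max(m-|N|,0).
\]
Since $|N|,|Z|\ge2$ and $|N|+|Z|\ge m+2$, this is at most $m-2$.
\end{proof}

Theorem \ref{th:edge} and Lemma \ref{lm:NZ}\,(1) have the following consequence.

\begin{corollary}\label{co:two}
If $n$ is odd and $D$ has a crossed reflex angle, then $\delta(D)\ge2$.\qed
\end{corollary}

The last lemma of this section is the algebraic version of pulling an edge over a vertex. It is the reason for allowing two irregular vertices.

\begin{lemma}\label{lm:pull}
Let $S$ be a reflex angle at $i$ over $e$ with $N(S)=S$. Then there is a crossing form $I'$ such that $\delta(I')\le\delta(D)-\xi(S)$, and $I'$ agrees with $I_D$ except on pairs consisting of $e$ and an edge at $i$. Every vertex not on $e$ is regular for $I'$, with the same rotation as in $D$.
\end{lemma}

\begin{proof}
Orient $e$ as above. For $z$ in the edge space, let $z_e$ be the coefficient of $e$ in $z$, and let $\partial_iz=\sum_dz_{id}$. Define
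\[
I'(z,z')=I_D(z,z')-z_e\,\partial_iz'+z'_e\,\partial_iz.
\]
This is skew-symmetric, and it vanishes on pairs of cycles because $\partial_i$ vanishes on cycles. The only changes are that $I'(e,id)=I_D(e,id)-1$ for all $d\neq i$, together with those forced by skew-symmetry. So regularity can be lost only at the ends of $e$. Among pairs of disjoint edges, $|S|$ values become zero, and at most $n-3-|S|$ become non-zero.
\end{proof}

\section{Optimal drawings of $K_n$}\label{sec:optimal}

In this section we characterize the optimal drawings, for both parities of $n$. Our reference for oriented matroids is \cite{om}.

\begin{theorem}\label{th:optimal}
A drawing of $K_n$ is optimal if and only if it has no crossed reflex angle. In particular, every optimal drawing of $K_n$ is h-convex.
\end{theorem}

\begin{proof}
Suppose first that $D$ has a crossed reflex angle $S$. If $n$ is odd, then $\delta(D)>0$ by Corollary \ref{co:two}. Let $n$ be even, and take $d\in N(S)$. Choose $v$ in the complementary angle if that is non-empty, and in $S-d$ otherwise. Then $S-v$ is a crossed reflex angle of $D-v$. So $\delta(D-v)>0$, and (\ref{eq:even}) gives $\delta(D)>0$. Together with Lemma \ref{lm:small}, this also proves the last assertion.

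Now suppose that $D$ has no crossed reflex angle. We show that $\crn(D)$ depends only on $n$. This suffices, since optimal drawings have just been shown to be among these drawings. The count is a version of the Dehn--Sommerville relations behind the geodesic case \cite{wagner,sw}.

Choose small sides as in Lemma \ref{lm:small}. Put $\chi(a,b,c)=1$ if the chosen side is on the left as we traverse $a,b,c$, and $\chi(a,b,c)=-1$ otherwise. Then $\chi$ is alternating.

Fix $a$, and represent the vertices $b\neq a$ by equally spaced unit vectors $u_b$ in the plane, in the order of the rotation at $a$. Since the chosen sides are small,
\begin{equation}\label{eq:contraction}
\chi(a,b,c)=\operatorname{sign}\det(u_b,u_c)
\end{equation}
unless $u_b=-u_c$. By slightly perturbing each opposite pair, we make (\ref{eq:contraction}) hold for all $b,c$. So $\chi$ satisfies the three-term Grassmann--Pl\"ucker relations, and is the chirotope of a uniform oriented matroid of rank 3 \cite[Theorem 3.6.2]{om}. Furthermore, $\chi$ is {\em balanced\/}: for all distinct $a,b$, the number of $c$ with $\chi(a,b,c)=1$ is $\lfloor(n-2)/2\rfloor$ or $\lceil(n-2)/2\rceil$.

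The circuit on a set $\{a,b,c,d\}$ has the signs
\[
\chi(b,c,d),\quad\chi(a,d,c),\quad\chi(a,b,d),\quad\chi(a,c,b).
\]
Let $c_2$, $c_3$, and $c_4$ count the 4-sets on which these signs split as $2+2$, $3+1$, and $4+0$. By Lemma \ref{lm:small}\,(1), a crossing $K_4$ has the signs of a convex quadrilateral, which split as $2+2$. By Lemma \ref{lm:small}\,(2), a non-crossing $K_4$ has at least three equal signs. Thus $\crn(D)=c_2$.

Two of the four signs, say those of the triples containing $a$ and $b$, are equal exactly when $\chi(a,b,c)\ne\chi(a,b,d)$. Since $\chi$ is balanced, counting 4-sets and pairs of equal signs gives
\[
c_2+c_3+c_4=\binom n4,\qquad 2c_2+3c_3+6c_4=\binom n2\left\lfloor\frac{n-2}2\right\rfloor\left\lceil\frac{n-2}2\right\rceil.
\]
So it is enough to show that $c_4$ depends only on $n$.

By the Folkman--Lawrence theorem \cite[Chapter 5]{om}, $\chi$ is represented by a simple arrangement of $n$ pseudocircles in the sphere, each with an open positive side. For a cell $\sigma$ of the arrangement, let $p(\sigma)$ be the number of positive sides containing $\sigma$. Put $\ell=\lfloor(n-2)/2\rfloor$. As $\chi$ is balanced, $p(\sigma)\in\{\ell,\ell+1\}$ for each vertex $\sigma$ of the arrangement. Every cell has a vertex in its closure, and each vertex is on two pseudocircles. Hence $\ell\le p(\sigma)\le\ell+3$ for all cells.

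The intersection of between one and four positive sides is an open disc, except for the $c_4$ sets of four whose circuit has equal signs; for these it is empty. The sum of $(-1)^{\dim\sigma}$ over the cells is $1$ for an open disc and $2$ for the sphere. Therefore
\[
\sum_\sigma(-1)^{\dim\sigma}\binom{p(\sigma)}s=
\begin{cases}2,&s=0,\\ \binom ns,&s=1,2,3,\\ \binom n4-c_4,&s=4.\end{cases}
\]
On the four integers $\ell,\dots,\ell+3$, the function $\binom p4$ is a linear combination of $\binom p0,\dots,\binom p3$, with coefficients depending only on $\ell$. So $c_4$ depends only on $n$.
\end{proof}

For even $n$, the chirotope gives a complete classification. The balanced oriented matroids are the duals of the neighborly ones \cite{padrol}. The passage from a chirotope to a drawing is the construction of Wagner and Kyn\v cl mentioned in the introduction; the new point is that it accounts for every optimal drawing.

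\begin{corollary}\label{co:bijection}
For even $n$, the rotation systems of optimal drawings of $K_n$ are in bijection with the balanced uniform chirotopes of rank 3 on $V$.
\end{corollary}

\begin{proof}
When $n$ is even, no angle has excess $0$. So the chirotope $\chi$ of an optimal drawing is determined by its rotation system. Conversely, $\chi$ determines the rotations by (\ref{eq:contraction}).

Let $\chi$ be any balanced uniform chirotope of rank 3. For each $a$, realize the contraction at $a$ by plane vectors $u_b$ satisfying (\ref{eq:contraction}), and take their cyclic order as the rotation at $a$. Oriented matroids on five elements are realizable, so every subsystem on five vertices is the rotation system of a geodesic drawing. A rotation system comes from a good drawing if all its subsystems on five vertices do \cite{kyncl,small}. Let $D$ be such a drawing.

If $\chi(a,b,c)=1$, then the angle running counterclockwise from $b$ to $c$ at $a$ has at most $(n-2)/2-1$ elements, so its excess is negative. If $ad$ crosses $bc$ in $D$, then these edges also cross in the geodesic drawing, because rotations determine crossings. So $u_d$ is a positive combination of $u_b$ and $u_c$, and the angle containing $d$ is the one of negative excess. By Theorem \ref{th:optimal}, $D$ is optimal, and its chirotope is $\chi$.
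\end{proof}

\section{Drawings of $K_n$ containing $\Kt$ or $\Kf$}\label{sec:bad}

In this section we remove the hypothesis from \cite[Theorem 5.1]{amrs}.

\begin{theorem}\label{th:main}
Let $D$ be a drawing of $K_n$.
\begin{enumerate}
\item If $D$ contains $\Kt$, then $\crn(D)\ge\crn(K_n)+2$.
\item If $D$ contains $\Kf$, then $\crn(D)\ge\crn(K_n)+4$. If also $n$ is even, then $\crn(D)\ge\crn(K_n)+5$.
\end{enumerate}
\end{theorem}

We first fix labelled models of the two drawings. In both, the five vertices lie on the equator, and consecutive vertices are joined along it. Each edge meets each meridian at most once. We write $e\times e'$ when $e$ crosses $e'$, and give rotations up to reversal.

For $\Kt$, the eastward order is $1,2,3,4,5$. The edges $52$, $13$, and $24$ pass below $1$, $2$, and $3$, respectively. The edges $35$ and $41$ pass above $4$ and $5$, respectively. The crossings are
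\[
13\times25,\qquad13\times24,\qquad14\times35,
\]
and the rotation at $1$ is $(2,3,5,4)$. The 3-cycle $134$ has no convex side.

For $\Kf$, the eastward order is $3,1,2,4,5$. The edges $32$ and $14$ pass below $1$ and $2$, respectively. The edges $25$ and $43$ pass above $4$ and $5$, respectively. The edge $15$ passes below $2$ and above $4$. The crossings are
\[
14\times23,\qquad15\times23,\qquad15\times24,\qquad15\times34,\qquad25\times34.
\]
The rotations at $1$ and $2$ are $(2,3,4,5)$ and $(1,3,4,5)$, and $j\mapsto6-j$ is a symmetry of the drawing. The 3-cycle $234$ has no convex side.

Let $J$ be one of these $K_5$'s in $D$. If $a$ and $b$ are consecutive in the rotation of $J$ at $i$, let $S_i^{ab}$ be the angle of $D$ at $i$ over $ab$ that contains the other two vertices of $J$. For two different such angles at $i$, the complementary angles are disjoint and avoid $J$, so together they have at most $n-5$ elements. Hence
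\begin{equation}\label{eq:four}
\xi(S_i^{ab})+\xi(S_i^{cd})\ge4.
\end{equation}
When $n$ is even, excesses are odd, and we use the following consequence of Corollary \ref{co:two}.

\begin{observation}\label{obs:delete}
Let $n$ be even, and let $S$ be an angle at $i$ over $ab$ with $\xi(S)\ge3$ and $d\in N(S)$. Then $\delta(D-v)\ge2$ for every $v\notin\{i,a,b,d\}$.
\end{observation}

\begin{proof}[Proof of Theorem \ref{th:main}]\mbox{}

\medskip\noindent{\sc (I) $J=\Kt$.}\quad
The angles $S_1^{35}$ and $S_1^{24}$ are both crossed. By (\ref{eq:four}), one of them has excess at least 2. If $n$ is odd, Corollary \ref{co:two} applies. If $n$ is even, the excess is at least 3. Then $\delta(D-v)\ge2$ for $n-4$ vertices $v$, and (\ref{eq:even}) gives $\delta(D)\ge2$.

\medskip\noindent{\sc (II) $J=\Kf$ and $n=2m+1$.}\quad
The list of crossings shows that
\[
\begin{array}{lll}
N(S_1^{23})\supseteq\{4,5\},\quad&N(S_2^{15})\supseteq\{3,4\},\quad&N(S_4^{15})\supseteq\{2,3\},\\[3pt]
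N(S_1^{34})\ni5,&N(S_2^{34})\ni5,&N(S_4^{23})\ni1.
\end{array}
\]
Inequality (\ref{eq:four}) applies to the two angles in each column. Suppose, for a contradiction, that $\delta(D)\le3$. By Theorem \ref{th:edge},
\begin{equation}\label{eq:rankone}
\dim\Phi_e\le1\quad\text{for every edge }e.
\end{equation}

\begin{claim}\label{cl:one}
Every angle $S$ with $|N(S)|\ge2$ has $\xi(S)\le2$.
\end{claim}

Suppose $\xi(S)\ge4$. If $N(S)=S$, then Lemmas \ref{lm:pull} and \ref{lm:space} give $\delta(D)\ge4$. Otherwise $|Z|\ge2$, and Lemma \ref{lm:NZ}\,(3) contradicts (\ref{eq:rankone}). This proves the claim.

In particular, the three angles in the first row above have excess at most 2. By (\ref{eq:four}), the three in the second row are reflex.

\begin{claim}\label{cl:two}
The angles $S_2^{15}$ and $S_4^{15}$ are not both reflex.
\end{claim}

Suppose they are. Then both are halves; let $\phi_2$ and $\phi_4$ be their functionals in $\Phi_{15}$. Put $Z_2=(S_2^{15}+2)\setminus N(S_2^{15})$. Since $3,4\in N(S_2^{15})$, we have $|Z_2|\le m-1$, so $g=f_{Z_2}$ is in $\PP$. By (\ref{eq:nonzero}) and (\ref{eq:NZ}), $\phi_2\ne0$ and $\phi_2(g)=0$. On the other hand,
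\[
\phi_4(g)=\pm\sum_{d\in N(S_4^{15})}w_d^{S_4^{15}+4}\,g(t_d).
\]
Only the term $d=3$ has $t_3-t_4$ in its denominator. Its numerator $g(t_3)$ is not divisible by $t_3-t_4$, because $3,4\notin Z_2$. So $\phi_4(g)\ne0$. Thus $\phi_2$ and $\phi_4$ are independent, contradicting (\ref{eq:rankone}). This proves the claim.

By the symmetry $j\mapsto6-j$, we may assume that $S_4^{15}$ is not reflex. Then $\xi(S_4^{23})\ge4$ by (\ref{eq:four}), and Claim \ref{cl:one} gives $N(S_4^{23})=\{1\}$. By Lemma \ref{lm:NZ}\,(1) and (\ref{eq:rankone}),
\begin{equation}\label{eq:ev1}
\Phi_{23}\text{ is spanned by }\ev_1.
\end{equation}

\begin{claim}\label{cl:three}
Both $S_1^{23}$ and $S_1^{34}$ have excess 2.
\end{claim}

Vertex $1$ lies in both $S_2^{34}$ and $S_4^{23}$. The edge $21$ does not cross $34$, while $41$ crosses $23$. By Observation \ref{obs:side}, these two angles belong to opposite sides of the 3-cycle $234$. Their excesses sum to at least 6, so Lemma \ref{lm:opposite} gives $|N(S_2^{34})|\ge2$. By Claim \ref{cl:one}, $S_2^{34}$ is a half. By Lemma \ref{lm:NZ}\,(2), its functional is not a multiple of $\ev_5$. Hence, by (\ref{eq:rankone}), $\ev_5\notin\Phi_{34}$.

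Now Lemma \ref{lm:NZ}\,(1) shows that $N(S_1^{34})\ne\{5\}$, so $|N(S_1^{34})|\ge2$. Claim \ref{cl:one} gives $\xi(S_1^{34})\le2$, and we already have $\xi(S_1^{23})\le2$. The claim follows from (\ref{eq:four}).

\smallskip
By (\ref{eq:ev1}), the functional of the half $S_1^{23}$ is a multiple of $\ev_1$. Lemma \ref{lm:NZ}\,(2) shows that its set $Z$ is $\{1\}$; that is, $N(S_1^{23})=S_1^{23}$. Apply Lemma \ref{lm:pull} with $i=1$ and $e=23$. It gives a crossing form $I'$ with $\delta(I')\le\delta(D)-2\le1$.

The vertices $1$ and $4$ are regular for $I'$. The set $S_1^{34}$ is still a half at $1$, it is disjoint from the edge $34$, and $I'(34,15)=I_D(34,15)\ne0$. By (\ref{eq:nonzero}), the space $\Phi_{34}$ of $I'$ is non-zero. Theorem \ref{th:edge} gives $\delta(I')\ge2$, a contradiction. Therefore $\delta(D)\ge4$.

\medskip\noindent{\sc (III) $J=\Kf$ and $n$ is even.}\quad
Let $X$ be the set of vertices $v$ of $J$ with $\delta(D-v)\ge2$. By (\ref{eq:four}), one of $S_1^{23}$ and $S_1^{34}$ has excess at least 3. Observation \ref{obs:delete} then shows that $\{4,5\}\subseteq X$ or $2\in X$. In the same way, $S_2^{15}$ and $S_2^{34}$ show that $\{3,4\}\subseteq X$ or $1\in X$.

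Thus $X$ meets each of the pairs $24$, $25$, $13$, and $14$. By symmetry, it also meets $35$. These five pairs form a 5-cycle, so $|X|\ge3$. By (II), $\delta(D-v)\ge4$ for each $v$ not in $J$. So (\ref{eq:even}) gives
\[
(n-4)\,\delta(D)\ge4(n-5)+6>4(n-4),
\]
and $\delta(D)\ge5$.
\end{proof}

\section{Drawings that attain the bounds}\label{sec:sharp}

In this section we show that Theorem \ref{th:main} cannot be improved for any $n$. The construction adds antipodal pairs of vertices, an idea used for optimal drawings by Mohar \cite{mohar} and Felsner \cite{felsner}.

\begin{theorem}\label{th:sharp}
For every $n\ge5$, there is a drawing of $K_n$ that contains $\Kt$ and has deficiency 2. There is also one that contains $\Kf$ and has deficiency 4 if $n$ is odd, and 5 if $n$ is even.
\end{theorem}

We work with drawings that avoid the poles, have their vertices on distinct meridians, and have each edge meeting each meridian at most once. An edge {\em spans\/} the vertices, other than its ends, whose meridians it meets. A {\em gap\/} is the region between the meridians of two consecutive vertices. For even $n$, an edge is {\em long\/} if it spans exactly $(n-2)/2$ vertices. Such a drawing is {\em short\/} if no edge spans more than $(n-2)/2$ vertices and, when $n$ is even, some gap is traversed by no long edge.

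To {\em add a vertex above\/} the drawing, place it on a new meridian, north of the whole drawing. Split the old vertices into an interval to its east and an interval to its west. Join it to each old vertex $v$ by an edge that runs east or west accordingly, north of the old drawing, and then descends steeply to $v$. These edges can be nested so that no two cross. The edge to $v$ crosses exactly the old edges that pass above $v$, once each. Adding a vertex {\em below\/} is symmetric.

\begin{lemma}\label{lm:extend}
Every short drawing of $K_n$ extends to a short drawing of $K_{n+2}$ with the same deficiency.
\end{lemma}

\begin{proof}
Choose a gap $\gamma$; if $n$ is even, choose one traversed by no long edge. Add $x$ above, in $\gamma$. Then add $y$ below, so that the meridians of $x$ and $y$ split the old vertices into arcs $V_1$ and $V_2$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Route $xv$ and $yv$ within the arc containing $v$, and route $yx$ along $V_1$.

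No old edge spans both $x$ and $y$, so no edge now spans more than $n/2$ vertices. If $n$ is even, the long edges are now $xy$ and the old long edges. None of them traverses the part of $\gamma$ between $x$ and $V_2$. So the new drawing is short.

An old edge gains one crossing for each old vertex it spans, and one more, with $xy$, if it traverses $\gamma$. There are no other new crossings. For $1\le j<n/2$, exactly $n$ old edges span $j-1$ old vertices, and $j$ of these traverse $\gamma$. So the number of new crossings is
\[
n\binom m2+\binom{m+1}2=m^3\qquad\text{if }n=2m+1,
\]
and, including the $m$ long edges,
\[
n\binom{m-1}2+m(m-1)+\binom m2=(2m-1)\binom m2\qquad\text{if }n=2m.
\]
In both cases this is $H(n+2)-H(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
We use the models from Section \ref{sec:bad}, and the values $H(5)=1$, $H(6)=3$, and $H(7)=9$.

The model of $\Kt$ is short and has deficiency 2. Add $x$ above it, between $2$ and $3$, with edges going east to $3,4,5$ and west to $2,1$. This adds two crossings, so the deficiency is $5-3=2$. The long edges $13$, $24$, and $x5$ avoid the gap between $5$ and $1$, so this drawing is short.

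The model of $\Kf$ has deficiency 4. Add $x$ above it, between $5$ and $3$, with edges going east to $3,1$ and west to $5,4,2$. This adds three crossings, so the deficiency is $8-3=5$. The long edges $15$, $43$, and $x2$ avoid the gap between $3$ and $1$, so this drawing is short.

To this last drawing add $y$ below, between $3$ and $1$, with edges going east to $1,2,4$ and west to $3,x,5$. The edges from $y$ to $\{1,\dots,5\}$ have three crossings in all, and $yx$ crosses $53$ and $43$. The result is a short drawing of $K_7$ with deficiency $13-9=4$.

Lemma \ref{lm:extend} now supplies all larger $n$.
\end{proof}

\section{Questions}

We end with three problems suggested by the proofs.

\begin{enumerate}
\item Let $n$ be odd. The vector $G_{i,A}$ is non-zero exactly when an edge with ends in $A+i$ crosses an edge with ends in $B+i$. If the non-zero vectors at a fixed vertex were independent modulo $U$, then Lemma \ref{lm:gram} would give a positive answer to the following.

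\begin{question}
Is $\delta(D)$ at least the number of halves $A$ at $i$ for which $G_{i,A}\ne0$?
\end{question}

\item Theorem \ref{th:optimal} shows that no drawing that fails to be h-convex extends to an optimal drawing. Theorems \ref{th:main} and \ref{th:sharp} measure the cost exactly for the two smallest such drawings.

\begin{question}
Given a drawing $D_0$ of $K_p$, what is the least deficiency of a drawing of $K_n$ containing $D_0$, when $n$ is large?
\end{question}

\item Under its extra hypothesis, the proof in \cite{amrs} saves crossings by moving one or two edges.

\begin{question}
Can the number of crossings in every non-convex drawing of $K_n$ be reduced by rerouting a bounded number of edges?
\end{question}
\end{enumerate}

\end{document}
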